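\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,hyperref}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Cour}[1]{[\![ #1 ]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Non-principal $T$-duality beyond standard torus actions}
\author{Claude}
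\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Cavalcanti and Witte showed that $T$-duality of standard torus actions induces an isomorphism of Courant algebroids. We extend this to every effective torus action whose orbit space is a topological manifold with boundary, and we construct smooth $T$-duals for these actions. The main step is a smoothing theorem for the orbit space. For actions with connected isotropy groups we prove that this range is optimal. For arbitrary effective actions we determine when a substitute for the elliptic tangent bundle exists.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper asks for which torus actions $T$-duality can be realised as an isomorphism of Courant algebroids between smooth manifolds. Answering this involves three things: Lie algebroids on which the action becomes free, smooth structures on orbit spaces, and the obstructions to both.

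\subsection{$T$-duality}
Global $T$-duality of principal torus bundles was formulated in \cite{BEM,BHM}, and Cavalcanti and Gualtieri \cite{CG} recast it as an isomorphism of Courant algebroids. Non-free circle actions were studied by topological methods in \cite{BS,MW,Pan}, where the dual is in general a singular space or a stack.

Cavalcanti and Witte \cite{CW} obtained smooth duals, together with the isomorphism of Courant algebroids, for \emph{standard} actions. These are the actions locally modelled on $T^{k-l}\times\cc^l\times\rr^m$. Their idea is to replace $TM$ by the elliptic tangent bundle, in which the generators of the action are everywhere independent. The hypothesis excludes all non-trivial finite isotropy groups. It also excludes the Kaluza--Klein monopole, that is, the Hopf action of the circle on $\cc^2$.

We keep the two properties of the elliptic tangent bundle on which their theorem rests. It has local frames of invariant vector fields that contain the generators $X_1,\dots,X_k$ of the action, and it agrees with $TM$ where the action is free. We call a Lie algebroid with these properties a \emph{tight resolving algebroid}.

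\begin{thmA}[Theorems \ref{th:algebroid}, \ref{th:courant} and \ref{th:existence}]
Let $T=\rr^k/\zz^k$ act effectively on a connected manifold $M$, and suppose that $B=M/T$ is a topological manifold with boundary. Then $B$ can be made into a smooth manifold with corners, and $M$ has a tight resolving algebroid $\A$, which is the elliptic tangent bundle if the action is standard.

Let $H\in\Omega^3(M)$ be closed and invariant, with $\iota_{X_i}\iota_{X_j}H=0$ and with the basic classes $[\iota_{X_i}H]\in H^2(B;\rr)$ integral. Then $(M,\A,H)$ has a $T$-dual $(\hat M,\hat\A,\hat H)$ with $\hat M$ a smooth manifold, compact if $M$ is. There is an isomorphism of Courant algebroids over $B$,
\[(\A\oplus\A^*)/T\xrightarrow{\ \simeq\ }(\hat\A\oplus\hat\A^*)/T,\]
and an isomorphism of the associated twisted de Rham complexes. If $M$ is orientable or has connected isotropy groups, the action on $\hat M$ is standard.
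\end{thmA}

The conditions on $H$ are the usual ones from the principal case. The theorem covers, for instance, all effective circle actions on orientable four-manifolds and the action of the maximal torus on $\mathrm{Gr}_2(\cc^4)$.

\subsection{Orbit spaces}
Linear actions whose quotient is a topological manifold were studied by Mikha\u{\i}lova \cite{Mik} and Lange \cite{Lan} for finite groups, and by Styrt \cite{Sty} for groups whose identity component is a torus. Ayzenberg and Gorchakov \cite{AG} described the torus representations whose quotient is a manifold with boundary, called them \emph{Leontief}, and pointed out their relation to Kaluza--Klein monopoles. We rederive the case of this classification that we need.

The classification gives only topological charts on $B$, because equivariant diffeomorphisms of the local models need not induce smooth maps of their quotients. Our main technical result, Theorem \ref{th:smoothing}, is that the equivariant charts on $M$ can nevertheless be chosen so that they induce a smooth atlas on $B$.

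\subsection{Obstructions}
One would like Theorem A to hold for all actions. This is false. For connected isotropy groups, which is the standing assumption of \cite{CW}, its hypothesis is necessary.

\begin{thmB}[Theorem \ref{th:sharp}]
For an effective torus action with connected isotropy groups, the following are equivalent:
\begin{itemize}
\item $M/T$ is a topological manifold with boundary;
\item at each point whose isotropy group is a circle, the fixed set of that circle has codimension two or four;
\item $M$ has a tight resolving algebroid;
\item $(M,0)$ has a smooth $T$-dual which over the free orbits is a principal $T$-dual (a \emph{tight} dual, Definition \ref{def:dual}).
\end{itemize}
\end{thmB}

Standard actions are those for which only codimension two occurs. Theorem \ref{th:sharp} also contains two forms of the obstruction that make no reference to Lie algebroids. With no assumption on the isotropy groups we prove:

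\begin{thmC}[Theorem \ref{th:criterion}]
An effective torus action with free locus $M_0$ has a tight resolving algebroid if and only if the tangent bundle of $M_0/T$ extends to a vector bundle over $M/T$.
\end{thmC}

Two questions are left open. When disconnected isotropy groups are allowed, smooth duals can exist outside the range of Theorem A (Example \ref{ex:lens}), and we do not classify these. Also, the algebroid of Theorem A depends on choices and degenerates to infinite order at the non-standard orbits, and we do not study which generalized complex structures on $M$ lift to it.

\subsection{Organisation of the paper}
Section \ref{sec:algebroids} introduces resolving algebroids. Section \ref{sec:orbit} describes the local models and proves the smoothing theorem, which Section \ref{sec:construction} uses to construct the algebroid. Section \ref{sec:duality} treats $T$-duality and completes the proof of Theorem A. Theorems B and C are proved in Section \ref{sec:obstructions}, and Section \ref{sec:examples} contains examples.

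\section{Lie algebroids for torus actions}\label{sec:algebroids}
In this section we fix notation and describe the Lie algebroids that will replace the tangent bundle.

Throughout, $T=\rr^k/\zz^k$ acts smoothly and effectively on a connected manifold $M$ without boundary. The standard basis of $\ft=\rr^k$ gives vector fields $X_1,\dots,X_k$. We write $\pi\colon M\to B$ for the quotient map, $M_0$ for the open dense set where the action is free, and $B_0=M_0/T$. The invariant smooth functions form a sheaf $\Oo$ on $B$.

\subsection{Resolving algebroids}
If the anchor of a Lie algebroid is an isomorphism over a dense open set, we regard its sections as vector fields.

\begin{definition}
Such a Lie algebroid $\A\to M$ is \textbf{resolving} if near each orbit it has a frame of invariant vector fields beginning with $X_1,\dots,X_k$. It is \textbf{tight} if its anchor is an isomorphism over $M_0$.
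\end{definition}

The anchor cannot be an isomorphism at a point outside $M_0$, since the isotropy group acts non-trivially on the tangent space there. So a tight algebroid degenerates only where it must.

\begin{example}
For a standard action, the elliptic tangent bundle is spanned in a chart $T^{k-l}\times\cc^l\times\rr^m$ by the $X_i$, the radial vector fields of the factors $\cc$, and the coordinate vector fields of $\rr^m$. It is resolving and tight.
\end{example}

\subsection{Reduction to the orbit space}
If $\A$ is resolving, then $Q=\A/T$ is a vector bundle over $B$ and $\A=\pi^*Q$. Two manifolds with the same orbit space can have different invariant smooth functions (Example \ref{ex:s4}), so we keep track of coefficients.

Let $\Ss\subset\Oo$ be either $\Oo$ itself, or the sheaf of smooth functions for a structure of manifold with corners on $B$ which extends the smooth structure of $B_0$. We say that $\A$ is \textbf{defined over $\Ss$} if we are given a sheaf $\Gamma(Q)$ of invariant sections which is locally the $\Ss$-span of a frame as above, is closed under brackets, and preserves $\Ss$. Every resolving algebroid is defined over $\Oo$. We obtain a central extension of Lie algebroids over $(B,\Ss)$,
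\begin{equation}\label{eq:atiyah}
0\to B\times\ft\to Q\to\B\to0,
\end{equation}
where the sections of $\B$ are derivations of $\Ss$.

Forms on $Q$ have coefficients in $\Ss$, and those killed by all $\iota_{X_i}$ are the forms on $\B$. A \textbf{connection} consists of $\Theta_1,\dots,\Theta_k\in\Omega^1(Q)$ with $\Theta_i(X_j)=\delta_{ij}$. Connections exist by a partition of unity, and $d\Theta_i\in\Omega^2(\B)$.

A closed $H\in\Omega^3(Q)$ makes $Q\oplus Q^*=(\A\oplus\A^*)/T$ into a Courant algebroid over $(B,\Ss)$, with the natural pairing and the bracket
\[\Cour{X+\xi,X'+\xi'}=[X,X']+\mathcal L_X\xi'-\iota_{X'}d\xi+\iota_X\iota_{X'}H.\]

\section{Torus actions and smoothings of the orbit space}\label{sec:orbit}
We first list the slice representations that occur when $B$ is a topological manifold with boundary. We then show that the resulting charts on $B$ can be made smoothly compatible. Recall that slice representations of an effective torus action are faithful.

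\subsection{Blocks}
Let $\kk$ be $\rr$ or $\cc$, and let $U(\kk)=\{\lambda\in\kk:|\lambda|=1\}$.

\begin{definition}
A \textbf{block} is one of the following representations $V$ of a group $K$, with the invariant map $q\colon V\to W$ indicated.
\begin{itemize}
\item[(I)] $V=\kk$, $K=U(\kk)$, and $q(z)=t=|z|^2\in W=[0,\infty)$.
\item[(II)] $V=\kk^n$ and $K=K_a=\{\lambda\in U(\kk)^n:\lambda^a=1\}$, where $a=(a_1,\dots,a_n)$ consists of positive integers, all equal to $1$ if $\kk=\rr$. With $t_i=|z_i|^2$ and $w=z^a=\prod z_i^{a_i}$, we set
\[q(z)=(w,[t_1,\dots,t_n])\in W=\kk\times\rr^n/\rr(1,\dots,1).\]
\end{itemize}
The type II block with $n=1$ and $a=1$ is called \textbf{trivial}. A \textbf{product of blocks} is the representation of $\prod K_j$ on $\bigoplus V_j$, with $q=\prod q_j$ and $W=\prod W_j$.
\end{definition}

The maps in (II) are familiar from the theory of complexity one spaces \cite{KT}. In all cases $q$ induces a homeomorphism $V/K\to W$. For (II), write $t_i=s+\mu_i$ with $\mu$ fixed. The function $\prod(s+\mu_i)^{a_i}$ increases strictly from $0$ to $\infty$ for $s\ge-\min\mu_i$. Hence each point of $W$ determines the $t_i$, and then $w$ determines the phases up to $K_a$. So the induced map is a proper continuous bijection.

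Now let a compact abelian group $K$, with identity component $K^0$, act faithfully on $V$. Write $V=V^{K^0}\oplus\cc^n$, with $V^{K^0}$ split into invariant real and complex lines and with $K$ diagonal on $\cc^n$. Then $\fk\subset\rr^n$. Call $I\subset\{1,\dots,n\}$ \textbf{minimal} if it is minimal among the supports of non-zero vectors of $\fk$.

\begin{lemma}\label{lem:minimal}
For each minimal $I$ there is a point of $V$ with one-dimensional stabiliser, whose slice representation is the sum of $\cc^I$ and a trivial representation. If all minimal sets have at most two elements, then $K^0$ acts as a product of blocks. If they all have one element, the non-trivial blocks are of type I.
\end{lemma}
\begin{proof}
Take a point whose vanishing coordinates are exactly those in $I$. Its stabiliser fixes all other coordinates. Its Lie algebra consists of the vectors of $\fk$ supported in $I$, which form a line by minimality.

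Vectors with minimal support span $\fk$. Join $i$ and $j$ by an edge if $\{i,j\}$ is minimal. Then $\fk$ is the direct sum of its parts supported on the components of this graph. An isolated vertex gives a type I block. On a component with $n'\ge2$ vertices, the part of $\fk$ has dimension at least $n'-1$, and by minimality it contains no coordinate vector. It is therefore a hyperplane $\sum a_i\xi_i=0$, with $a$ a primitive integer vector and all $a_i\ne0$. Conjugating coordinates makes all $a_i$ positive. The corresponding subtorus is $K_a$.
\end{proof}

The next statement is a case of the classification in \cite{Mik,Sty,Lan,AG}. We include a proof of the form we need.

\begin{proposition}\label{prop:blocks}
The space $B$ is a topological manifold with boundary if and only if every slice representation is a product of blocks.
\end{proposition}
\begin{proof}
Only necessity needs proof. The local homology of a manifold with boundary is either zero or a single copy of $\zz$. Let $(K,V)$ be a slice representation, so that $V/K$ is a manifold with boundary.

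Let $I$ be minimal. By Lemma \ref{lem:minimal}, near some point $V/K$ is the product of $\rr^m$ with the cone on $S^{2|I|-1}/L$, where $L$ is a one-dimensional diagonal group. This quotient of the sphere has the rational homology of $\cc P^{|I|-1}$. Hence $|I|\le2$, and $K^0$ is a product of blocks.

Let $K'$ be maximal among the groups between $K^0$ and $K$ that are products of blocks in the chosen coordinates. The finite group $K/K'$ acts faithfully on $V/K'=W$. It multiplies the monomials $w_j$ of the type II blocks, including the trivial ones, by unit scalars, and it fixes the other coordinates.

Suppose $K\neq K'$. Let $L\subset K/K'$ be minimal among the non-trivial stabilisers of interior points of $W$, and let $V'$ be the sum of the $w_j$-lines moved by $L$. By minimality $L$ acts freely on the unit sphere $S(V')$. Near some point $V/K$ is $\rr^m\times V'/L$. If $\dim V'\ge3$, the local homology there contains the torsion group $H_1(S(V')/L)=L$, which is impossible.

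So $V'$ is one complex line, one real line, or two real lines. Accordingly, the preimage of $L$ in $K$ arises from $K'$ by replacing some $a$ with $|L|a$, by replacing a real type II block with the type I blocks on its coordinates, or by merging two real type II blocks. Each case contradicts the maximality of $K'$.
\end{proof}

\subsection{Local models}
A \textbf{model} is a $T$-manifold $T\times_K(V\times\rr^m)$, where $K\subset T$ acts on $V$ as a product of non-trivial blocks. The map $q$ identifies its orbit space with $W\times\rr^m$. A \textbf{model chart} centred at an orbit is an equivariant diffeomorphism from a neighbourhood of that orbit to a neighbourhood of the orbit of $[1,0,0]$ in a model.

\begin{definition}
A \textbf{smoothing} of an open subset of $B$ is a structure of manifold with corners on it, such that each of its points is the centre of a model chart that induces a smooth chart.
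\end{definition}

Smoothings form a sheaf of sets on $B$. It is not obvious that a model has one, since the definition asks for a chart at every point. To prove it we use the following normal form \cite[Theorem 7.5.13]{Hor}. Let $G(s,\mu)$ be smooth and real, with $G(s,\mu_0)=cs^N+O(s^{N+1})$ and $c>0$. Then near $(0,\mu_0)$ there is a smooth function $\sigma(s,\mu)$, with $\partial_s\sigma>0$, such that $G$ is a monic polynomial of degree $N$ in $\sigma$ whose coefficients are smooth functions of $\mu$.

\begin{lemma}\label{lem:local}
The smooth structure of $W\times\rr^m$ is a smoothing of the orbit space of the model.
\end{lemma}
\begin{proof}
It is enough to treat a point $x$ of a single block, and type I is clear. For type II, let $I$ be the set of vanishing coordinates of $x$ and $J$ its complement. If $J$ is empty there is nothing to prove. If $I$ is empty, then near the orbit of $x$ the action is free and $q$ is a submersion.

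Otherwise, $K_a$ acts transitively on the phases of the coordinates in $J$, with stabiliser $K_{a|I}$. Hence $S=\{z_j>0\text{ for }j\in J\}$ is a slice, and we may assume $x\in S$. Fix $i_0\in I$, and put $s=t_{i_0}$ and $\mu_i=t_i-s$. Then $(w,\mu)$ are coordinates on $W$, and $(z_I,\mu_J)$ are coordinates on $S$ near $x$.

Apply the normal form to $G=\prod_{i=1}^n(s+\mu_i)^{a_i}$, with $\mu_0=\mu(x)$ and $N=\sum_{i\in I}a_i$. For $i\in I$ put $\sigma_i(\mu)=\sigma(-\mu_i,\mu)$. If the $\mu_i$ with $i\in I$ are distinct, the $\sigma_i$ are distinct roots of the polynomial, with multiplicities $a_i$. Therefore
\[G=\prod_{i\in I}(\sigma-\sigma_i)^{a_i},\]
and by continuity this holds for all $\mu$ near $\mu_0$. Write $\sigma-\sigma_i=(s+\mu_i)\,u_i(s,\mu)$, with $u_i$ smooth and positive. Then $\prod_{I}u_i^{a_i}=\prod_Jt_j^{a_j}$.

The functions $z_i'=\sqrt{u_i}\,z_i$ for $i\in I$, together with $\mu_J$, are again equivariant coordinates on $S$ near $x$. They satisfy
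\[\prod_{i\in I}(z_i')^{a_i}=w,\qquad |z'_i|^2-|z'_{i_0}|^2=\mu_i\,u_i(0,\mu).\]
The right-hand sides, for $i\in I\setminus\{i_0\}$, form together with $\mu_J$ a smooth coordinate system on $W$ near $q(x)$. This gives the required chart.
\end{proof}

We also need to know how $q$ depends on choices. Let $(K,V)$ be isomorphic to a product of non-trivial blocks, and let $g$ be an invariant inner product on $V$. The isomorphism can be chosen to be an isometry.

\begin{lemma}\label{lem:intrinsic}
The summands $V_j\subset V$ do not depend on the isometric isomorphism chosen, and neither does the span $P_j(g)$ of the components of $q_j$. The quadratic forms in $P_j(g)$ determine $g|_{V_j}$ up to a positive factor.
\end{lemma}
\begin{proof}
Call a type II block exceptional if $\sum a_i=2$. Exceptional blocks and type I blocks are isotypic. In every other block the isotypic components are the coordinate lines, and the relation $\lambda^a=1$ involves all of them. So no block splits further as a product. Two product decompositions of $(K,V)$ have a common refinement, obtained by intersecting the summands. Hence the $V_j$ are unique.

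For type I the remaining claims are clear. For type II, the quadratic forms in $P_j(g)$ are exactly the invariant quadratic forms that are trace-free with respect to $g$. They determine the trace on invariant quadratic forms, and hence $g|_{V_j}$, up to a factor. In the exceptional case they make up all of $P_j(g)$.

In the remaining cases, two isometric identifications differ by permuting the coordinates, multiplying them by unit scalars, and conjugating some of them. Since all exponents are positive, either all coordinates are conjugated or none is. So the span of the real and imaginary parts of $z^a$ is unchanged.
\end{proof}

\subsection{The smoothing theorem}
A vector field $Z$ is \emph{Euler-like} along a submanifold $\Sigma$ if it vanishes on $\Sigma$ and its linear approximation is the Euler vector field $\E$ of the normal bundle $N\Sigma$. This condition is preserved by partitions of unity. Such a $Z$ determines a unique germ of tubular neighbourhood $\psi\colon N\Sigma\to M$ with $\psi^*Z=\E$, and $\psi$ is equivariant if $Z$ is invariant \cite{BLM,Mei}. Step 2 below applies the Moser argument of \cite{BLM} on $M$ and its weighted version \cite{Mei} on $B$ at the same time.

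\begin{theorem}\label{th:smoothing}
If $B$ is a topological manifold with boundary, then it has a smoothing.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:blocks}, every orbit is the centre of a model chart. Let $\Sigma$ be the submanifold of points for which the non-trivial part $V$ of the slice representation has dimension $c$. Let $C$ be the closed set where it has larger dimension. We argue by downward induction on $c$. We assume that a smoothing is given on $U/T$, for an invariant open set $U\supset C$, and we construct one near $(C\cup\Sigma)/T$.

\emph{Step 1: metrics on the normal bundle.} An invariant fibre metric $g$ on $N\Sigma$ determines a smoothing $\Ss(g)$ of $N\Sigma/T$. Indeed, isometric equivariant trivialisations identify $N\Sigma$ locally with a model, and Lemma \ref{lem:local} applies. By Lemma \ref{lem:intrinsic}, a change of trivialisation transforms $q$ by a linear map that depends smoothly on the point of $\Sigma/T$.

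Two metrics give the same smoothing near the zero section if and only if they are pointwise proportional on each block. For sufficiency, rescaling a block multiplies the components of $q_j$ by smooth positive functions on $\Sigma/T$. For necessity, restrict the functions that are smooth for $\Ss(g)$ to a block $V_j$ of one fibre. Their quadratic Taylor terms are the quadratic forms in $P_j(g)$, so Lemma \ref{lem:intrinsic} applies.

\emph{Step 2: linearising the given smoothing.} In a model, $\E$ projects to a smooth vector field on $W\times\rr^m$, because the components of $q$ are homogeneous. Patch these fields by a partition of unity that is smooth on $U/T$. This gives an invariant Euler-like field along $\Sigma\cap U$ that projects to a smooth vector field. Interpolate with an arbitrary invariant Euler-like field. We obtain an invariant Euler-like field $Z$ along $\Sigma$ whose projection is smooth on a smaller invariant neighbourhood $U'$ of $C$. Let $\psi$ be its tubular neighbourhood.

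Take a model chart for the given smoothing, centred at an orbit in $\Sigma\cap U'$. It identifies $N\Sigma$ locally with the model and gives it a metric $g_\alpha$. We claim that near this orbit $\psi$ carries $\Ss(g_\alpha)$ to the given smoothing.

Let $m_r$ be multiplication by $r$ on $V$. The vector field
\[Z_r=r^{-1}m_r^*(Z-\E)\]
is smooth for $r\in[0,1]$. It vanishes on $\Sigma$, and its $V$-component vanishes there to second order. Let $\phi_r$ be its flow. Since $\frac{d}{dr}m_r^*Z=[m_r^*Z,Z_r]$, the field $\phi_r^*m_r^*Z$ does not depend on $r$. So $\phi_1^*Z=\E$, and $\psi=\phi_1$ by uniqueness.

Give each coordinate $u$ on $W\times\rr^m$ a weight $e$, namely its degree as a polynomial on $V$. Let $\bar Z$ be the smooth projection of $Z-\E$. The pull-back of $\bar Z(u)$ vanishes to order $e+1$ along $\Sigma$. Since $q$ is onto $W$, a non-zero polynomial on $W$ has non-zero pull-back. Hence the Taylor expansion of $\bar Z(u)$ along $\{0\}\times\rr^m$ contains only monomials of weight at least $e+1$.

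It follows that the projection of $Z_r$ is smooth for all $r\in[0,1]$, including $r=0$. Its component along $u$ is $r^{-e-1}$ times the weighted dilate of $\bar Z(u)$. Therefore $\phi_1$ covers a local diffeomorphism of $W\times\rr^m$, which proves the claim.

\emph{Step 3: gluing.} By Steps 1 and 2, the metrics $g_\alpha$ are proportional on each block wherever two of them are defined. So any convex combination of them defines the same smoothing. By a partition of unity we find an invariant metric $g$ on all of $N\Sigma$ which is such a combination over $\Sigma\cap U''$, for some invariant neighbourhood $U''\subset U'$ of $C$.

The given smoothing and $\psi_*\Ss(g)$ have the same germs along $(\Sigma\cap U'')/T$. Together they define a section of the sheaf of smoothings over the closed set $(C\cup\Sigma)/T$. A section of a sheaf over a closed subset of a paracompact space extends to a neighbourhood \cite[II.3.3.1]{God}. This completes the induction.
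\end{proof}

\section{The Lie algebroid of a smoothing}\label{sec:construction}
We now fix a smoothing of $B$ and build a tight resolving algebroid from it.

Let $\Delta\subset B$ be the set of orbits whose slice representation contains a non-trivial type II block, and put $D=\pi^{-1}(\Delta)$. In a model, $D$ is the closed set on which some type II factor $K_j$ does not act freely. We have $B_0=B\setminus(\partial B\cup\Delta)$. Let $\A_{\partial B}$ be the log tangent bundle of $B$. It is spanned by the fields $t\partial_t$ of the type I blocks and by the remaining coordinate vector fields.

\subsection{Flat functions}
A smooth function or tensor is \emph{flat} along a set if all its derivatives, including the zeroth, vanish there. We use two facts in a model.

\begin{itemize}
\item[(F1)] An invariant smooth function $h$ depends smoothly on $t=|z|^2$ in each type I variable $z$ \cite{Sch}. So $\partial_th$ is smooth, $h/t$ is smooth if $h$ vanishes for $z=0$, and $\Oo=C^\infty_B$ outside $\Delta$. Moreover, if $th$ is flat along $D$ then so is $h$, because $D\cap\{t\ne0\}$ is dense in $D$.
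\item[(F2)] If $P$ is a real polynomial on $V$ whose zeros lie in $D$, and $h$ is flat along $D$, then $h/P$ extends by zero to a function flat along $D$. This follows from the \L ojasiewicz inequality, which gives $|P|\ge c\operatorname{dist}(\cdot,D)^N$ on compact sets \cite[Chapter IV]{Mal}.
\end{itemize}

\begin{lemma}\label{lem:flat}
\begin{enumerate}
\item[(a)] The invariant functions flat along $D$ are exactly the pull-backs of the smooth functions on $B$ flat along $\Delta$.
\item[(b)] If $f\in C^\infty(B)$ is flat along $\Delta$ and $v\in\Gamma(\A_{\partial B})$, then $fv$ is the projection of an invariant vector field flat along $D$.
\item[(c)] An invariant vector field that is flat along $D$ and projects to zero equals $\sum h_iX_i$, with $h_i\in C^\infty(B)$ flat along $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may work in a model. Pull-backs of flat functions are flat by the chain rule.

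The field $t\partial_t$ lifts to half the radial field of its block, and the coordinate fields of $\rr^m$ lift to themselves. For a type II block, $q_j$ is a submersion on the free locus by Lemma \ref{lem:local}. There the coordinate fields of $W_j$ lift to the columns of $dq_j^{\top}(dq_j\,dq_j^{\top})^{-1}$. These are invariant rational vector fields whose denominators vanish only on $D$. Now (F2) gives (b).

By (F2), these lifts preserve the space of invariant functions flat along $D$. By (F1), so does each $\partial_t$. Hence such a function descends to a function on $B$ which is smooth outside $\Delta$, and all of whose partial derivatives tend to zero at $\Delta$. That function is smooth and flat along $\Delta$, which proves (a).

For (c), call the vector field $Y$ and choose a complement $\mathfrak m$ of $\fk$ in $\ft$. The model is locally $\mathfrak m\times V\times\rr^m$, and the $\mathfrak m$-component of $Y$ has flat coefficients. The component of $Y$ in a block is tangent to the orbits of $K_j$, so it vanishes if $K_j$ is finite. For a complex type I block it is $h\partial_\theta$ with $th=\operatorname{Im}(\bar z\,Y(z))$, so $h$ is smooth and flat by (F1). For a type II block its coefficients are found by inverting the Gram matrix of the generators of $\fk_j$, so they are flat by (F2). All these coefficients are invariant, and (a) finishes the proof.
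\end{proof}

\subsection{The construction}
Choose $f\in C^\infty(B)$ flat along $\Delta$ and with zero set exactly $\Delta$. If $\Delta$ is empty, take $f=1$. The vector fields $fv$ with $v\in\Gamma(\A_{\partial B})$ are closed under brackets, so they are the sections of a Lie algebroid $\B=f\A_{\partial B}$.

Let $\Gamma(Q)$ be the sheaf of vector fields
\[\sum_ih_iX_i+Y,\]
where $h_i\in C^\infty_B$, and where $Y$ is invariant, is flat along $D$, and projects to a section of $\B$.

\begin{theorem}\label{th:algebroid}
The sheaf $\Gamma(Q)$ spans a tight resolving algebroid $\A\to M$, defined over $C^\infty_B$, with $Q/\ft=\B$. For a standard action it is the elliptic tangent bundle. Every closed invariant form on $M$ is a form on $Q$, and every basic form is a form on $\B$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:flat}(b), the projection $\Gamma(Q)\to\Gamma(\B)$ is onto. By Lemma \ref{lem:flat}(c), its kernel is $C^\infty_B\otimes\ft$. So $\Gamma(Q)$ is locally free, on the $X_i$ together with flat lifts $Y_b$ of a frame of $\B$.

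It is closed under brackets. Indeed, $[Y,hX_i]=Y(h)X_i$ with $Y(h)\in C^\infty_B$, and $[Y,Y']$ is flat and projects to a section of $\B$. Over $M_0$ the fields $X_i,Y_b$ form a frame of $TM$. Their $C^\infty_M$-span is therefore locally free, and it defines a tight resolving algebroid. For a standard action $\Delta$ is empty, and the lifts in the proof of Lemma \ref{lem:flat} give the frame of the elliptic tangent bundle.

Finally, evaluate an invariant form on elements of the frame. If some $Y_b$ occurs, the result is flat along $D$, so it lies in $C^\infty_B$ by Lemma \ref{lem:flat}(a). If only the $X_i$ occur, the result is constant for a closed form and zero for a basic form of positive degree. Basic forms of degree zero are not needed and are excluded from the statement.
\end{proof}

Here and below, the statement about basic forms refers to forms of positive degree.

\section{Non-principal $T$-duality}\label{sec:duality}
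We define $T$-duality for resolving algebroids, show that it gives an isomorphism of Courant algebroids, and then construct duals.

\subsection{Courant algebroids}
Let $\A\to M$ and $\hat\A\to\hat M$ be resolving algebroids for two actions of $T$. Suppose that the orbit spaces are identified with one space $B$, that both algebroids are defined over the same sheaf $\Ss$, and that both have the same quotient $\B$ in \eqref{eq:atiyah}. Let $p$ and $\hat p$ be the projections of the Lie algebroid $Q\times_\B\hat Q$ to $Q$ and $\hat Q$. Write $\ft=\ker\hat p$ and $\hat\ft=\ker p$.

\begin{definition}\label{def:dual}
Let $H\in\Omega^3(Q)$ and $\hat H\in\Omega^3(\hat Q)$ be closed. The triples $(M,\A,H)$ and $(\hat M,\hat\A,\hat H)$ are \textbf{$T$-dual} if there is $F\in\Omega^2(Q\times_\B\hat Q)$ such that
\[dF=p^*H-\hat p^*\hat H\]
and $F\colon\ft\times\hat\ft\to\rr$ is everywhere non-degenerate. The dual is \textbf{tight} if both anchors are isomorphisms over the set $B_0$ of free orbits of $M$.
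\end{definition}

For standard actions with their elliptic tangent bundles, this is the definition of \cite{CW}, written on the orbit space. A tight duality restricts over $B_0$ to a $T$-duality of principal bundles. The next proof is that of Cavalcanti and Gualtieri \cite{CG}, which needs nothing beyond the extension \eqref{eq:atiyah}.

\begin{theorem}\label{th:courant}
A $T$-duality induces an isomorphism of Courant algebroids
\[\varphi\colon(\A\oplus\A^*)/T\to(\hat\A\oplus\hat\A^*)/T\]
over $(B,\Ss)$. It also induces an isomorphism $\tau\colon\Omega^\bullet(Q)\to\Omega^\bullet(\hat Q)$ satisfying $(d+\hat H\wedge)\,\tau=(-1)^k\tau\,(d+H\wedge)$.
\end{theorem}
\begin{proof}
Set $\varphi(X+\xi)=\hat X+\hat\xi$ if $Y=(X,\hat X)$ lies in $Q\times_\B\hat Q$ and
\begin{equation}\label{eq:relation}
p^*\xi-\hat p^*\hat\xi=\iota_YF.
\end{equation}
Given $X+\xi$, the possible $\hat X$ form an affine space over $\hat\ft$. By non-degeneracy, exactly one of them makes $p^*\xi-\iota_YF$ vanish on $\ft$, and then \eqref{eq:relation} determines $\hat\xi$. The same holds with the two sides exchanged. So $\varphi$ is a bundle isomorphism, with coefficients in $\Ss$ by Cramer's rule. It preserves anchors. Evaluating \eqref{eq:relation} on $Y$ shows that it preserves pairings.

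Take two pairs of sections satisfying \eqref{eq:relation}, with vector parts $Y$ and $Y'$. The difference between the pulled-back form parts of their brackets is
\[\mathcal L_Y\iota_{Y'}F-\iota_{Y'}d\iota_YF+\iota_Y\iota_{Y'}dF=\iota_{[Y,Y']}F.\]
So the brackets satisfy \eqref{eq:relation} as well.

Define $\tau$ by $\hat p^*\tau(\rho)=\iota_{X_1}\cdots\iota_{X_k}(e^F\wedge p^*\rho)$. We have
\begin{align*}
(d+\hat p^*\hat H\wedge)(e^F\wedge p^*\rho)&=e^F\wedge p^*(d\rho+H\wedge\rho),\\
(\iota_Y+\hat p^*\hat\xi\wedge)(e^F\wedge p^*\rho)&=e^F\wedge p^*(\iota_X\rho+\xi\wedge\rho).
\end{align*}
Both operators on the left anticommute with each $\iota_{X_i}$. Hence $\tau$ intertwines the differentials, and also the Clifford actions, up to the sign $(-1)^k$. At each point $\tau$ is non-zero on forms of top degree. Since the spinor modules are irreducible, $\tau$ is an isomorphism.
\end{proof}

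In particular, $\varphi$ matches the Dirac structures, generalized complex structures and generalized metrics on $Q\oplus Q^*$ with those on $\hat Q\oplus\hat Q^*$.

\subsection{Existence of $T$-duals}
Let $B$, $\B=f\A_{\partial B}$ and $Q$ be as in Section \ref{sec:construction}. The dual manifold comes from the cutting construction, which for circle isotropy groups is treated in detail in \cite{KK}.

\begin{lemma}\label{lem:cut}
Let $P\to B$ be a smooth principal $T$-bundle with a connection of curvature $(\omega_1,\dots,\omega_k)$. There is a $T$-manifold $\hat M$ with orbit space $B$ whose non-trivial blocks are all of type I. It has a resolving algebroid $\hat\A$, defined over $C^\infty_B$, with $\hat Q/\ft=\B$ and with anchor an isomorphism over $B_0$. Moreover, $\hat Q$ has a connection $\hat\Theta$ with $d\hat\Theta_i=\omega_i$.
\end{lemma}
\begin{proof}
Each local boundary face $t_i=0$ of $B$ comes from a type I block of $M$. Label it by the group $K_i\cong U(\kk_i)$ of that block, which is the isotropy group of generic points of $M$ over the face. The product $K'$ of the labels of the faces through any point embeds in $T$. Let $\hat M$ be the space obtained from $P$ by dividing each fibre by this product.

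Over a chart of $B$ with coordinates $(t,y)$ on which $P$ is trivial, the map $(\theta,t,y)\mapsto[\theta,\sqrt t,y]$ identifies $\hat M$ with an open subset of $T\times_{K'}(\prod\kk_i\times\rr^m)$. Up to reordering, a change of chart and trivialisation has the form
\[(\theta,t,y)\mapsto(\gamma\theta,\,u_it_i,\,y'),\]
where $\gamma$, $u_i>0$ and $y'$ are smooth functions of $(t,y)$. It induces the map $[\theta,z,y]\mapsto[\gamma\theta,\sqrt{u_i}\,z_i,y']$, possibly with some $z_i$ conjugated. This map is smooth, so $\hat M$ is a smooth manifold.

Let $\Gamma(\hat Q)$ consist of the invariant vector fields on $\hat M$ that project to sections of $\B$. Apply Lemma \ref{lem:flat}(c) to $\hat M$, for which $D$ is empty. It shows that $\Gamma(\hat Q)$ is locally free on the generators of the action, $\frac f2$ times the radial fields of the $\kk_i$, and the fields $f\partial_{y_j}$. These span $\hat\A$.

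Over the interior of $B$ we have $\hat M=P$, and this frame consists of the generators, $ft_i\partial_{t_i}$ and $f\partial_{y_j}$. The connection form of $P$ takes values in $C^\infty_B$ on these fields, so it defines $\hat\Theta$.
\end{proof}

\begin{theorem}\label{th:existence}
Let $H\in\Omega^3(Q)$ be closed, with $\iota_{X_i}\iota_{X_j}H=0$ for all $i,j$. Suppose that the classes of the closed forms $\hat c_i=\iota_{X_i}H$ lie in the image of $H^2(B;\zz)\to H^2(\B)$. Then $(M,\A,H)$ has a tight $T$-dual with $\hat M$ as in Lemma \ref{lem:cut}, and $F$ can be chosen to vanish on $\ft\times\ft$. The hypotheses hold for every $H$ as in Theorem A.
\end{theorem}
\begin{proof}
Choose a principal bundle $P$ with connection such that $\hat c_i=\omega_i+d\beta_i$ for some $\beta_i\in\Omega^1(\B)$. Apply Lemma \ref{lem:cut} and add $\beta_i$ to $\hat\Theta_i$, so that $d\hat\Theta_i=\hat c_i$.

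We now exchange the two curvatures, as in \cite{BEM,BHM,CW}. Choose a connection $\Theta$ on $Q$ and put $c_i=d\Theta_i$. The form $h=H-\sum\hat c_i\wedge\Theta_i$ is killed by all $\iota_{X_j}$, so it lies in $\Omega^3(\B)$. It satisfies $dh=-\sum\hat c_i\wedge c_i$. Set
\[\hat H=\sum_ic_i\wedge\hat\Theta_i+h,\qquad F=\sum_i\hat\Theta_i\wedge\Theta_i.\]
Then $d\hat H=0$ and $dF=p^*H-\hat p^*\hat H$. The form $F$ is non-degenerate on $\ft\times\hat\ft$ and vanishes on $\ft\times\ft$.

Finally, let $H$ be as in Theorem A. It is a form on $Q$ by Theorem \ref{th:algebroid}. The smooth forms on $B$ and the basic forms on $M$ are both fine resolutions of the constant sheaf on $B$; the Poincar\'e lemma for basic forms follows by radial contraction of a slice. So $\pi^*$ identifies their cohomologies. Hence $\hat c_i=\pi^*\omega_i+d\beta_i$, where $\omega_i$ is a closed integral form on $B$ and $\beta_i$ is a basic one-form. By Theorem \ref{th:algebroid}, $\beta_i\in\Omega^1(\B)$.
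\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Theorems \ref{th:smoothing}, \ref{th:algebroid}, \ref{th:existence} and \ref{th:courant}. The map $\hat M\to B$ is proper, so $\hat M$ is compact if $M$ is. A real type I block gives a disconnected isotropy group containing an element that reverses orientation. So if $M$ is orientable or has connected isotropy groups, all labels in Lemma \ref{lem:cut} are circles, and $\hat M$ is standard.
\end{proof}

\section{Obstructions}\label{sec:obstructions}
In this section we drop the assumption on $B$ and determine how far the preceding results extend.

\subsection{Arbitrary isotropy groups}

\begin{theorem}\label{th:criterion}
There is a tight resolving algebroid on $M$ if and only if $TB_0$ is isomorphic to the restriction of a topological vector bundle over $B$.
\end{theorem}
\begin{proof}
If $\A$ is tight and resolving, then $\B=Q/\ft$ is such a bundle.

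Conversely, let $E$ be such a bundle. Since $B$ is metrisable and finite-dimensional, $E$ is classified by a map to a finite-dimensional Grassmannian. Approximate this map by an invariant smooth map on $M$. We may then assume that $E$ has transition functions in $\Oo$ and that the isomorphism $E|_{B_0}\cong TB_0$ is smooth. Composing with the horizontal lift of a principal connection on $M_0$, we obtain for each section $e$ of $E$ an invariant vector field $\tilde e$ on $M_0$.

Cover $B$ by countably many local frames $(e_b)$. On $M_0$ write
\[[\tilde e_b,\tilde e_c]=\sum_lC^l_{bc}\,\tilde e_l+\sum_iR^i_{bc}X_i.\]
Let $(\chi_j)$ be an invariant partition of unity on $M_0$ with compact supports, and put $f=\sum\varepsilon_j\chi_j$ with $\varepsilon_j>0$. Each of
\[f,\qquad f\tilde e_b,\qquad\tilde e_b(f),\qquad fC^l_{bc},\qquad fR^i_{bc}\]
is a series whose $j$-th term is $\varepsilon_j$ times a tensor that extends smoothly by zero across $M\setminus M_0$. There are countably many such series. So if $\varepsilon_j\to0$ fast enough, they all converge in $C^\infty$ on compact sets. We have
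\[[f\tilde e_b,f\tilde e_c]=\tilde e_b(f)\,f\tilde e_c-\tilde e_c(f)\,f\tilde e_b+\sum_l(fC^l_{bc})\,f\tilde e_l+\sum_if\,(fR^i_{bc})X_i.\]
Hence the fields $X_i$ and $f\tilde e_b$ are local frames of a tight resolving algebroid.
\end{proof}

\begin{remark}
Tightness is what gives the problem content. The same proof, with $B_0$ replaced by the union of the open top-dimensional simplices of a triangulation, gives a resolving algebroid for every action. The bundle $M_0\to B_0$ is trivial over that set, so such an algebroid need not retain its Chern class.
\end{remark}

\subsection{Connected isotropy groups}

\begin{theorem}\label{th:sharp}
Suppose that all isotropy groups of $M$ are connected. The following are equivalent.
\begin{enumerate}
\item $B$ is a topological manifold with boundary.
\item At each point whose isotropy group is a circle, the slice representation has at most two non-zero weights.
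\item $M$ has a tight resolving algebroid.
\item $(M,\A,0)$ has a tight $T$-dual for some $\A$.
\item $(TM_0\oplus T^*M_0)/T$ extends to a topological vector bundle over $B$.
\item There is an effective $T$-manifold $\hat M$ with connected isotropy groups, and a homeomorphism $\hat M/T\cong B$, with the following property. The homeomorphism identifies $B_0$ smoothly with an open set of free orbits of $\hat M$, and $(M_0,0)$ is principal $T$-dual to $(\hat M|_{B_0},\hat H)$ for some $\hat H$, by a form $F$ vanishing on $\ft\times\ft$.
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem A and Theorem \ref{th:existence} show that (1) implies (4) and (6). The implications $(4)\Rightarrow(3)\Rightarrow(5)$ are immediate. Lemma \ref{lem:minimal} gives $(2)\Rightarrow(1)$, since $K=K^0$ for every isotropy group $K$.

$(5)\Rightarrow(2)$. Take a point with circle isotropy and $n$ non-zero weights. The weights are $\pm1$, since otherwise a nearby point would have non-trivial finite isotropy. So near the corresponding point $b$, the space $B$ is the product of $\rr^m$ with the cone on $\cc P^{n-1}$.

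An extension of the bundle is trivial near $b$, hence on a small copy of $\cc P^{n-1}$ in $B_0$. On that copy the bundle is the sum of a trivial bundle and two copies of $T\cc P^{n-1}$. Its first Pontryagin class is $2nx^2$, where $x$ is the hyperplane class. This vanishes only if $n\le2$.

$(6)\Rightarrow(1)$. For $X\in\ft$ we have $d\iota_XF=-\iota_XdF=0$. The form $\iota_XF$ is invariant and vanishes on $\ft$, so it descends to a closed invariant one-form on $\hat M|_{B_0}$. Its values on $\hat\ft$ are locally constant. By non-degeneracy, these forms give a flat connection. Let $\hat B_0\supset B_0$ be the manifold of all free orbits of $\hat M$. We have shown that the real Chern class of $\hat M|_{\hat B_0}$ vanishes on $B_0$.

We claim that it vanishes on $\hat B_0$. Consider an orbit of $M$ with isotropy of dimension $r\ge1$ and with $n\ge r$ non-zero weights. It lies in a stratum of codimension $2n-r$ in $B$. If this codimension is at most two, then $n=r$. In that case $B$ is locally $[0,\infty)^r\times\rr^m$, with the orbit on the boundary, so the orbit is not in $\hat B_0$.

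Thus $\hat B_0\setminus B_0$ is a closed subset of $\hat B_0$ of dimension at most $\dim B-3$. Alexander duality gives $H^2(\hat B_0,B_0;\rr)=0$, and the claim follows.

Suppose $\hat M$ had a point with circle isotropy and at least two non-zero weights. Then $\hat B_0$ would contain a copy of $\cc P^1$ over which $\hat M$ is induced from the Hopf bundle by the inclusion of that circle in $T$. Its real Chern class would be non-zero, contradicting the claim. By Lemma \ref{lem:minimal}, the action on $\hat M$ is therefore standard, and $B$ is a manifold with boundary.
\end{proof}

\section{Examples}\label{sec:examples}
We end with some actions to which Theorem A applies, none of them standard, and two that mark its limits.

\begin{example}[$S^4$]\label{ex:s4}
Let the circle act on $S^4\subset\cc^2\oplus\rr$ with weights $(1,-1)$. Then $B=S^3$, and $\Delta$ consists of two points. The dual of $(S^4,0)$ is $S^3\times S^1$ with its free action and $\hat H=c\wedge d\hat\theta$. Here $c$ is the curvature of $S^4$, which has period $\pm1$ on a small sphere around each point of $\Delta$. This is the exchange of Kaluza--Klein monopoles with sources of $H$-flux studied in \cite{Pan}, now with a smooth compact dual and an isomorphism of Courant algebroids.

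The invariant function $|z_1|^2+|z_2|^2$ descends to a function with a conical singularity on $S^3$. So the two manifolds have different invariant smooth functions, and the Courant algebroids are identified over $C^\infty_B$. A structure whose coefficients lie only in $\Oo$ is carried to one that is continuous, and smooth outside $\Delta$.
\end{example}

\begin{example}[Circle actions on four-manifolds]
Take an effective circle action on an orientable four-manifold. A non-trivial slice representation is either a finite rotation group of $\rr^3$, or the circle acting on $\cc^2$ with coprime weights, one of which may be zero. All of these are products of blocks. So Theorem A applies to every such action.
\end{example}

\begin{example}[$\mathrm{Gr}_2(\cc^4)$]
The orbit space of the effective action of $T^3$ on $\mathrm{Gr}_2(\cc^4)$ is homeomorphic to $S^5$ \cite{BT}. Hence $(\mathrm{Gr}_2(\cc^4),0)$ is $T$-dual to $B\times T^3$, where $B$ is a smooth manifold homeomorphic to $S^5$, with $\hat H=\sum c_i\wedge d\hat\theta_i$.
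\end{example}

\begin{example}[$\cc P^n$]
Let the circle act on $\cc P^n$ by rotating one homogeneous coordinate. The isotropy groups are connected, and there is an isolated fixed point with $n$ equal weights. For $n=2$ the orbit space is a three-ball, and $(\cc P^2,0)$ is $T$-dual to $S^4$ with the standard rotation. For $n\ge3$, Theorem \ref{th:sharp} shows that there is no tight resolving algebroid, and hence no tight dual for any $H$.
\end{example}

\begin{example}[Lens space singularities]\label{ex:lens}
Let $m\ge2$, and let $\zz/m$ act on $S^4\subset\cc^2\oplus\rr$ by scalar multiplication on $\cc^2$. The circle $S^1/(\zz/m)$ acts effectively on $M=S^4\times_{\zz/m}S^1$. The orbit space is the suspension of a lens space $L$, so it is not a manifold with boundary. However, $B_0=L\times\rr$ is parallelisable.

Run the proof of Theorem \ref{th:criterion} with the flat connection $\Theta$ coming from the factor $S^1$. This gives a tight resolving algebroid on which $\Theta$ is a closed connection. The form $F=\hat\Theta\wedge\Theta$ then makes $(M,\A,0)$ a tight dual of itself. So the connectedness hypothesis in Theorem B cannot be removed.
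\end{example}

\end{document}
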